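\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{Claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\x}{\times}
\newcommand{\conc}{{}^\frown}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\begin{center}
{\large THE SUPER TREE PROPERTY AT ALL FINITE SUCCESSORS\\ OF A SINGULAR STRONG LIMIT CARDINAL}

\bigskip
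Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} Starting with $\omega+\omega$ supercompact cardinals, we obtain a singular strong limit cardinal $\kappa$ of countable cofinality such that the super tree property holds at $\kappa^{+n}$ for every $n\ge 1$, with $2^\kappa$ as large as desired. In the first part, we build a Mitchell-style model in which the super tree property at the $\omega$ cardinals following a cardinal $\mu$ survives every $\mu$-cc forcing from the first Cohen submodel. In the second part, we show that a diagonal Prikry forcing from this class turns $\mu$ into $\kappa^+$ and forces the super tree property at $\mu$ as well.
\end{quote}

\section{Introduction}

A regular cardinal $\lambda$ has the \emph{super tree property}, written $\ITP(\lambda)$, if every thin $P_\lambda(\theta)$-list has an ineffable branch (see Definition \ref{def:list}). This principle implies the tree property, and for an inaccessible $\lambda$ it is equivalent to supercompactness \cite{Mag,Weiss}. The problem of obtaining the tree property at all regular cardinals above $\aleph_1$ therefore has a stronger version, which asks for $\ITP$ at all of them. Both versions meet a serious obstacle at a singular strong limit cardinal $\kappa$. By Specker's theorem, the tree property at $\kappa^{++}$ requires $2^\kappa>\kappa^+$, and the usual ways of violating the singular cardinal hypothesis leave Aronszajn trees at $\kappa^+$.

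Let us recall what is known for such a $\kappa$. Neeman \cite{Nee09} obtained the tree property at $\kappa^+$ with $2^\kappa>\kappa^+$. Sinapova \cite{Sin} obtained it at both $\kappa^+$ and $\kappa^{++}$; see \cite{SU} for $\kappa=\aleph_{\omega^2}$ and \cite{Pov} for large $2^\kappa$. Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite{Long} reached all regular cardinals in $[\aleph_2,\aleph_{\omega^2+3}]$ with $\aleph_{\omega^2}$ strong limit. For the super tree property, the same authors \cite{Six} obtained $\ITP(\kappa^+)$ with $2^\kappa>\kappa^+$, and Hachtman and Sinapova \cite{HS19} obtained $\ITP(\kappa^{++})$ in a different model. To our knowledge, it has been open whether $\ITP(\kappa^+)$ and $\ITP(\kappa^{++})$ can hold together. We show that they can, and that all finite successors can be included.

\begin{theorem}\label{th:main}
Suppose there is an increasing sequence of supercompact cardinals of length $\omega+\omega$ with first element $\kappa$, and let $\Lambda$ be a cardinal. Then in some generic extension $\kappa$ is a strong limit cardinal of cofinality $\omega$, $2^\kappa\ge\Lambda$, and $\ITP(\kappa^{+n})$ holds for all $1\le n<\omega$.
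\end{theorem}

Even for the ordinary tree property, we know of no earlier model with more than three consecutive cardinals starting at $\kappa^+$. Unlike in \cite{SU,Long}, our $\kappa$ is not a small cardinal.

The proof is built on an idea of Honzik and Stejskalov\'a \cite{HS}. They keep a forcing with a small chain condition together with the Cohen part of the Mitchell forcing. The quotient needed to lift an embedding is then a projection of the product of a closed forcing and a forcing about which only the chain condition has to be known. In Theorem \ref{th:ind} we carry this out for thin lists and for infinitely many cardinals at once. As a result, the Prikry forcing needs no attention above $\kappa^+$, and it can be chosen to suit $\kappa^+$ alone. That cardinal is treated in Section \ref{sec:first}.

\subsection{Other sources of the argument}

The iteration in Section \ref{sec:M} is a variant of those of Abraham \cite{Abr}, Cummings and Foreman \cite{CF} and Neeman \cite{Nee14}. The super tree property in the Cummings--Foreman model is due to Fontanella \cite{Fon} and Unger \cite{Ung14}. Theorem \ref{th:product} is a form of the main result of \cite{Six}. Its proof follows the plan of \cite{Nee09}, with the use of a small family of branches taken from \cite{HS20}. We include the proof because our ultrafilters must be chosen beforehand, in a smaller model. Splitting with a fixed Prikry stem, which we use in Theorem \ref{th:down}, comes from \cite{Sin,SU}.

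\section{Preliminaries}

A forcing is $\rho$-closed if decreasing sequences of length less than $\rho$ have lower bounds, and $\rho$-directed closed if the same holds for directed sets of size less than $\rho$.

\subsection{Forcings not adding branches to thin lists}

\begin{definition}\label{def:list}
Let $\lambda\le\theta$, with $\lambda$ regular and uncountable. A \emph{$P_\lambda(\theta)$-list} is a sequence $\langle d_z\mid z\in P_\lambda(\theta)\rangle$ with $d_z\sub z$. Put $\Lev_z=\{d_y\cap z\mid z\sub y\}$. The list is \emph{thin} if $|\Lev_z|<\lambda$ for club many $z$. A set $b\sub\theta$ is an \emph{ineffable branch} if $\{z\mid d_z=b\cap z\}$ is stationary. $\ITP(\lambda)$ says that for all $\theta$, every thin $P_\lambda(\theta)$-list has an ineffable branch.
\end{definition}

Recall that for a $\lambda$-cc forcing, every name for a club in $P_\lambda(\theta)$ is forced to include some club of the ground model.

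Let $N$ be an inner model and $b\sub\theta$. We say that $b$ is \emph{$\lambda$-approximated over $N$} if $b\cap z\in N$ for all $z\in P_\lambda(\theta)^N$. It is \emph{thinly} $\lambda$-approximated if there is a function $z\mapsto L_z$ in $N$ with $|L_z|^N<\lambda$ and $b\cap z\in L_z$ for all these $z$. Both properties pass from $N$ to its $\lambda$-cc extensions. If $N$ contains a thin list and $b\cap z\in\Lev_z$ for all $z$ in a club of $N$, then $b$ is thinly approximated over $N$.

\begin{Fact}\label{f:basic}
Let $\rho$ be regular and uncountable.
\begin{enumerate}
\item[(i)] (Easton's lemma) If $K$ is $\rho$-cc and $L$ is $\rho$-closed, then $K$ is $\rho$-cc in $V[L]$, and all sequences of ordinals of length $<\rho$ in $V[K\x L]$ belong to $V[K]$.
\item[(ii)] (\cite{Ung15}) If $Q\x Q$ is $\rho$-cc, then every set in $V[Q]$ which is $\rho$-approximated over $V$ belongs to $V$.
\end{enumerate}
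\end{Fact}

The next two lemmas are the versions for lists of the branch lemmas used in \cite{HS}. They go back to Kurepa and to Unger \cite{Ung12}, respectively.

\begin{lemma}\label{lm:cc}
Let $\rho<\lambda$ be regular and let $Q$ be $\rho$-cc. Every set in $V[Q]$ which is $\lambda$-approximated over $V$ belongs to $V$.
\end{lemma}

\begin{proof}
Suppose $q$ forces that $\dot b$ is a counterexample. Let $S_z$ be the set of possible values of $\dot b\cap z$ below $q$. Then $|S_z|<\rho$, and for $z\sub z'$ the set $S_z$ consists of the restrictions of the members of $S_{z'}$. No extension of $q$ decides all of $\dot b$. So there is an increasing sequence $\langle z_i\mid i<\rho\rangle$ in $P_\lambda(\theta)$ such that each member of $S_{z_i}$ has two extensions in $S_{z_{i+1}}$. Its union $z$ has size less than $\lambda$. Since $|S_z|<\rho$, the members of $S_z$ have distinct restrictions to some $z_i$. This contradicts the choice of $z_{i+1}$.
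\end{proof}

\begin{lemma}\label{lm:closed}
Let $\rho<\lambda$ be regular and uncountable, with $2^\sigma\ge\lambda$ for some $\sigma<\rho$. Let $Q$ be $\rho$-cc and $R$ be $\rho$-closed. Every set in $V[Q\x R]$ which is thinly $\lambda$-approximated over $V[Q]$ belongs to $V[Q]$.
\end{lemma}

\begin{proof}
Work below a condition which forces that $\dot b$ is a counterexample. Given $q\in Q$ and $r^0,r^1\in R$, we can extend all three so that $(q,r^0)$ and $(q,r^1)$ decide some statement $\eta\in\dot b$ in opposite ways. Indeed, in $V[Q]$ the condition $r^0$ leaves some $\eta$ undecided, and we can decide it below $r^1$ first. Repeat this with pairwise incompatible $q$'s and decreasing $r^0,r^1$. The process stops in fewer than $\rho$ steps. Thus every $r$ has extensions $r^0,r^1$ and a set $z$ of size $<\rho$ such that $Q$ forces that $r^0,r^1$ disagree about some $\eta\in z$.

Let $\sigma$ be least with $2^\sigma\ge\lambda$, so that $2^{<\sigma}<\lambda$. Build a tree $\langle r_s\mid s\in 2^{<\sigma}\rangle$ which splits in this way at each $s$, with witness $z_s$. Then $z=\bigcup_s z_s$ has size $<\lambda$. Each branch in $V$ has a lower bound. In $V[Q]$, extend these lower bounds to decide $\dot b\cap z$. We get $\lambda$ distinct members of $L_z$, a contradiction.
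\end{proof}

\subsection{A Mitchell-style iteration}\label{sec:M}

Fix supercompact cardinals $\kappa=\kappa_0<\kappa_1<\dots<\lambda_0<\lambda_1<\cdots$. Put
\[\nu=\sup_m\kappa_m,\qquad \mu=\nu^+,\qquad \delta=\sup_n\lambda_n,\qquad \lambda_{-2}=\kappa,\qquad \lambda_{-1}=\mu.\]

\begin{Fact}[Laver \cite{Lav}; see \cite{Nee14} for this form]\label{f:laver}
After a preparatory forcing we may assume the following.
\begin{enumerate}
\item[(i)] Each $\kappa_m$ remains supercompact after any $\kappa_m$-directed closed forcing.
\item[(ii)] For each $n\ge0$ there is a partial function $\varphi_n:\lambda_n\to V_{\lambda_n}$ with the following property. For every $x\in V$, every $\chi$, and every extension $V'$ of $V$ by a $\lambda_n$-directed closed forcing, there is in $V'$ an embedding $j:V'\to M$ with critical point $\lambda_n$ such that $j(\lambda_n)>\chi$, ${}^\chi M\sub M$ and $j(\varphi_n)(\lambda_n)=x$.
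\end{enumerate}
\end{Fact}

For $n\ge0$, call the interval $(\lambda_{n-1},\lambda_n)$ the \emph{$n$-th block}. Let $A_n$ be $\Add(\lambda_{n-2},\lambda_n)$ as computed in $V$, with the generic sets indexed by the successor ordinals in the $n$-th block. Let $A=\prod_n A_n$, with full support.

\begin{definition}\label{def:M}
We define $\M_\beta$ and names $\dot Q_\alpha$ by recursion. A condition in $\M_\beta$, $\beta\le\delta$, is a pair $(a,u)$ such that $a\in A\res\beta$ and $u$ is a function whose domain consists of limit ordinals below $\beta$ which lie in the blocks. The domain has fewer than $\lambda_{n-1}$ elements in the $n$-th block, and each $u(\alpha)$ is an $\M_\alpha$-name (of minimal rank) for an element of $\dot Q_\alpha$. We put $(a',u')\le(a,u)$ if $a'\le a$, $\dom(u')\supseteq\dom(u)$, and
\[(a',u')\res\alpha\Vdash u'(\alpha)\le u(\alpha)\quad\text{for all }\alpha\in\dom(u).\]
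Let $\alpha$ be a limit ordinal in the $n$-th block. If $\alpha$ is inaccessible and $\varphi_n(\alpha)$ is an $\M_\alpha$-name for a $\lambda_{n-1}$-directed closed forcing, then $\dot Q_\alpha=\varphi_n(\alpha)$. Otherwise $\dot Q_\alpha$ names $\mathrm{Col}(\lambda_{n-1},\alpha)$. Finally, $\M=\M_\delta$.
\end{definition}

If $G$ is $\M$-generic, we write $G_\beta$ for its restriction to $\M_\beta$ and $G^0$ for its $A_0$-part. The forcing $\M_\mu$ is trivial. By the $\Delta$-system lemma, $\M_{\lambda_n}$ is $\lambda_n$-Knaster, and
\[K_n=\M_{\lambda_{n-1}}\x A_n\]
is $\lambda_{n-1}$-Knaster.

For $\beta<\gamma\le\delta$, let $T_{\beta,\gamma}\in V[G_\beta]$ be the \emph{term forcing}. It consists of the functions $u$ as above with domain in $[\beta,\gamma)$. We put $u'\le u$ if $\dom(u')\supseteq\dom(u)$ and $\M_\alpha/G_\beta$ forces $u'(\alpha)\le u(\alpha)$ for all $\alpha\in\dom(u)$. Then
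\begin{equation}\label{eq:proj}
A\res[\beta,\gamma)\x T_{\beta,\gamma}\ \text{ projects onto }\ \M_\gamma/G_\beta .
\end{equation}
This is the usual mixing of names. If $(a',u')\le(a,u)$, let $u''(\alpha)$ name $u'(\alpha)$ when $u'(\alpha)\le u(\alpha)$, and $u(\alpha)$ otherwise. Then $u''\le u$ in the term forcing, and by induction on $\alpha$ the conditions $(a',u'')$ and $(a',u')$ extend each other.

The same argument applies to terms ordered in $V$. It shows that $\M$ is a projection of $K_n\x L$ for a $\lambda_{n-1}$-closed $L\in V$. Call a model \emph{$n$-tame} if it is contained in an extension of $V$ by a product of this kind. Easton's lemma gives the following in any $n$-tame model.
\begin{itemize}
\item Sequences of ordinals of length $<\lambda_{n-1}$ belong to $V[K_n]$, and their ranges are covered by sets of size $<\lambda_{n-1}$ from $V$.
\item Every $\lambda_{n-1}$-Knaster forcing from $V$ is $\lambda_{n-1}$-cc.
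\item If $n=0$, every $\mu$-cc forcing from $V[G^0]$ is still $\mu$-cc.
\end{itemize}
The model $V[G_\beta]$ is $n$-tame for all $n$. It stays $n$-tame after forcing with $\lambda_{n-1}$-closed forcings from $V$ and from $V[G_\beta]$; for the latter, pass to their term forcings.

It follows that $\M$ adds no sequences of length $<\kappa$ and preserves the cardinals up to $\mu$. In $V[G]$ we have $\lambda_n=\lambda_{n-1}^+$ and $2^{\lambda_{n-2}}\ge\lambda_n$ for all $n\ge0$.

For $n\ge-1$ put $T^n=T_{\lambda_n,\delta}$ and
\[D^n=\{u\in T^n\mid(\emptyset,u)\in G\},\]
ordered as in $T^n$. By (\ref{eq:proj}), forcing with $D^n$ over $V[G]$ produces an extension of $V[G_{\lambda_n}]$ by $\prod_{m>n}A_m\x T^n$.

\begin{lemma}\label{lm:terms}
\begin{enumerate}
\item[(i)] If $n\ge0$ and $\lambda_{n-1}\le\beta<\lambda_n$, then $T_{\beta,\gamma}$ is $\lambda_{n-1}$-directed closed in $V[G_\beta]$.
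\item[(ii)] For $n\ge-1$, $D^n$ is $\lambda_{n-1}$-closed in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\{u_\xi\mid\xi<\tau\}$ be directed, $\tau<\lambda_{n-1}$. The domains are covered by one permissible domain $X\in V$. For the $n$-th block this follows from tameness, and for the later blocks from $|\M_\beta|<\lambda_n$. Using an $\M_\beta$-name for the family, choose for each $\alpha\in X$ an $\M_\alpha$-name for a lower bound of the $u_\xi(\alpha)$.

(ii) Let $\langle u_\xi\mid\xi<\tau\rangle$ be decreasing in $D^n$, $\tau<\lambda_{n-1}$. This sequence belongs to $V[G_{\lambda_n}]$, so we can use a density argument over that model. Suppose $(a,u)$ forces all $u_\xi$ into $D^n$. For each $\alpha$, the condition $(a,u)\res\alpha$ forces that every extension of $u(\alpha)$ is compatible with every $u_\xi(\alpha)$. By the closure of $\dot Q_\alpha$, it forces that $u(\alpha)$ and the $u_\xi(\alpha)$ have a common lower bound. As in (i), let $u'(\alpha)$ name such a bound if there is one, and a lower bound of the $u_\xi(\alpha)$ otherwise. Then $u'\le u_\xi$ in $T^n$ for all $\xi$, and $(a,u')\le(a,u)$. Hence $G$ contains some such $(a,u')$, and $u'\in D^n$.
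\end{proof}

\subsection{Diagonal Prikry forcing}\label{sec:P}

We use the tree version of the forcing of Gitik and Sharon \cite{GS}. Suppose $U_m$ is a fine $\kappa$-complete ultrafilter on $P_\kappa(\kappa_m)$ for each $m$. A \emph{stem} is a finite sequence $\langle x_0,\dots,x_{m-1}\rangle$ with $x_k\in P_\kappa(\kappa_k)$. A condition in $\P$ is a tree $p$ of stems with an element $t$, \emph{the stem of $p$}, such that all elements of $p$ are comparable with $t$, and $\{x\mid s\conc x\in p\}\in U_{|s|}$ whenever $t\sub s\in p$. The ordering is inclusion.

The intersection of fewer than $\kappa$ conditions with the same stem is a condition. In all our models there are $\nu$ stems, so $\P$ is $\mu$-cc. Like any tree Prikry forcing on $\kappa$-complete ultrafilters, $\P$ has the Prikry property and adds no bounded subsets of $\kappa$ (see \cite{Git}). By fineness, the generic sequence covers $\nu$. Hence $\P$ forces that $\kappa$ is a strong limit cardinal of cofinality $\omega$ and that $\mu=\kappa^+$.

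\section{Indestructibility above the first successor}

\begin{theorem}\label{th:ind}
Let $G$ be $\M$-generic. Suppose $\Q\in V[G^0]$ is $\mu$-cc in $V[G^0]$, and $g$ is $\Q$-generic over $V[G]$. Then $\ITP(\lambda_n)$ holds in $V[G][g]$ for every $n\ge0$.
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_n$ and $\rho=\lambda_{n-1}$. Let $d\in V[G][g]$ be a thin $P_\lambda(\theta)$-list. Choose a name $\dot\Q$ such that $B=A_0*\dot\Q$ is $\mu$-cc.

Force with $D^n$ over $V[G][g]$. The resulting model is $Z_0[g]$, where
\[Z_0=V[E][G_\lambda][H][F]\]
and $E$, $H$, $F$ are generic for $\prod_{m\ge n+2}A_m$, $T^n$ and $A_{n+1}$, respectively. The model $Z_0$ is $k$-tame for all $k\le n+1$. So $\Q$ is $\mu$-cc in $Z_0$, and its nice names for sequences of ordinals of length $<\lambda$ lie in $V[G_\lambda][F]$. Thus $Z_0[g]$ and $V[G][g]$ have the same $P_\lambda(\theta)$, and $d$ is a thin list in $Z_0[g]$.

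Put $V'=V[E]$. The definition of $\M_\lambda$ yields the same forcing in $V'$, and by Easton's lemma $T^n$ is still $\lambda$-directed closed in $V'[G_\lambda]$. Take $j:V'\to M$ as in Fact \ref{f:laver}, with $j(\varphi_n)(\lambda)$ a name for $T^n$, and with $\chi$ above $\theta$ and the sizes of all the forcings and names mentioned. We need three forcings to lift $j$, and later a fourth.

First, $j(\M_\lambda)\res(\lambda+1)$ is equivalent to $\M_\lambda*\dot T^n$. By (\ref{eq:proj}) and Lemma \ref{lm:terms}, the rest of $j(\M_\lambda)$ is a projection of $A^*\x T^*$. Here $A^*$ is the part of $j(A_n)$ above $\lambda$, and $T^*$ is $\rho$-closed in $M[G_\lambda][H]$.

Second, $j(A_{n+1})\cong A_{n+1}\x A'$, where $A'$ is isomorphic to a Cohen forcing at $\rho$ from $V$. Let $F'$ be $A'$-generic over $Z_0[g]$, and put $Z=Z_0[F']$.

Third, we follow \cite{HS} and keep $\Q$ with $A_0$. Maximal antichains of $B$ in $V'$ have size $<\mu$, so $j$ maps them onto maximal antichains of $j(B)$. Hence $j\res B$ is a regular embedding, and $j(B)$ is equivalent in $V'$ to $B*\dot C$ for some $\dot C$. Define
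\[\Q^*=\Q*\dot C\ \text{ if }n=0,\qquad \Q^*=(\Q*\dot C)\x A^*\ \text{ if }n>0.\]
For $n=0$ we have $j(A_0)=A_0\x A^*$. So in both cases $\Q^*$ adds a generic for $A^*$, and a generic $g^*$ for $j(\Q)$ which includes the image of $g$.

\begin{Claim}\label{cl:three}
\begin{enumerate}
\item[(i)] $T^*$ is $\rho$-closed in $Z$.
\item[(ii)] $\Q^*$ is $\rho$-cc in $Z$.
\item[(iii)] $A'\x A'$ is $\lambda$-cc in $Z_0[g]$, and $A_{n+1}\x\Q$ is $\lambda$-cc in $V'[G_\lambda]$.
\end{enumerate}
\end{Claim}

\begin{proof}
(i) $Z$ is $n$-tame. Its sequences of ordinals of length $<\rho$ therefore lie in $V[G_\lambda]$, and by the closure of $M$ they lie in $M[G_\lambda]$.

(ii) The forcing $j(B)$ is $\mu$-cc in $M$, and hence in $V'$. By Easton's lemma, $\Q*\dot C$ is $\mu$-cc in $V'[G^0][L]$ for every $\mu$-closed $L\in V'$. The model $Z$ is contained in such an extension, which settles the case $n=0$. If $n>0$, then $Z[A^*]$ is contained in such an extension too. Moreover $A^*$ is $\rho$-Knaster in $V$, and hence $\rho$-cc in $Z$.

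(iii) $A'\x A'$ is $\lambda$-Knaster in $V$, so it is $\lambda$-cc in the $(n+1)$-tame model $Z_0$. The extension of $Z_0$ by $A'\x A'$ is $0$-tame, so $\Q$ is $\mu$-cc there. Hence $(A'\x A')\x\Q$ is $\lambda$-cc in $Z_0$. The second statement has the same proof.
\end{proof}

Let $K\x H^*$ be $\Q^*\x T^*$-generic over $Z$, with $K$ extending $g$. In $Z[K][H^*]$ we can lift $j$ to $V'[G_\lambda]\to M[j(G_\lambda)]$. The set $j''H$ belongs to $M[j(G_\lambda)]$ and is directed of size $<j(\lambda)$, so it has a lower bound in $j(T^n)$. Force below this bound. By the product lemma, we obtain
\[j:Z_0[g]\to M[j(G_\lambda)][j(H)][j(F)][g^*].\]

Let $b=\{\eta<\theta\mid j(\eta)\in j(d)_{j''\theta}\}$. If $|\Lev_z|<\lambda$, then $j(\Lev_z)=j''\Lev_z$, and so $b\cap z\in\Lev_z$. Thus $b$ is thinly $\lambda$-approximated over $V[G][g]$, over $Z_0[g]$, and over the $\lambda$-cc extensions $Z[g]$ and $Z[K]$ of $Z_0[g]$. We now remove the generics one at a time.
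\begin{enumerate}
\item[(1)] In $M[j(G_\lambda)]$, the forcing $j(T^n)$ is $j(\lambda)$-closed and $j(A_{n+1}\x\Q)$ is $j(\lambda)$-cc. By Easton's lemma, $b\in M[j(G_\lambda)][j(F)][g^*]\sub Z[K][H^*]$.
\item[(2)] In $Z$ we have $2^{\lambda_{n-2}}\ge\lambda$. Lemma \ref{lm:closed}, applied to $\Q^*$ and $T^*$, gives $b\in Z[K]$.
\item[(3)] The quotient $\Q^*/g$ is $\rho$-cc in $Z[g]$, so $b\in Z[g]$ by Lemma \ref{lm:cc}.
\item[(4)] By Fact \ref{f:basic}(ii) and Claim \ref{cl:three}(iii), $b\in Z_0[g]$.
\item[(5)] Lemma \ref{lm:closed}, applied in $V[G]$ to $\Q$ and $D^n$, gives $b\in V[G][g]$.
\end{enumerate}
Finally, $j''\theta$ belongs to the image of every club of $V[G][g]$, and to the image of $\{z\mid d_z=b\cap z\}$. So $b$ is an ineffable branch in $V[G][g]$.
\end{proof}

\section{The first successor}\label{sec:first}

Fix a cardinal $\Lambda$ and put
\[\M^+=\M\x\Add(\kappa,\Lambda),\qquad A^+=A_0\x\Add(\kappa,\Lambda),\qquad R=\prod_{n\ge1}A_n\x T^{-1}.\]
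Then $A^+$ is a Cohen forcing at $\kappa$, the forcing $R$ is $\mu$-directed closed, and $A^+\x R$ projects onto $\M^+$. We write the conditions of $\M^+$ as pairs $(a,r)\in A^+\x R$, and $\le_R$ for the ordering of $R$. The mixing argument for (\ref{eq:proj}) gives:
\begin{equation}\label{eq:mix}
\text{if $(a,r')\le(\emptyset,r)$ in $\M^+$, then $(a,r')$ is equivalent to some $(a,r'')$ with $r''\le_R r$.}
\end{equation}

Let $G^+$ be $\M^+$-generic, with $A^+$-part $G_A$. Put $W=V[G^+]$ and
\[D=\{r\in R\mid(\emptyset,r)\in G^+\},\]
ordered by $\le_R$. By Lemma \ref{lm:terms}(ii), $D$ is countably closed in $W$. Forcing with $D$ over $W$ gives a model $W^*=V[G_R][G_A]$, where $G_R$ is $R$-generic.

The cardinal $\kappa$ is supercompact in $V[G_A]$. Choose the ultrafilters $U_m$, and define $\P$, in that model. By Easton's lemma, $W^*$ has no sequences of ordinals of length $<\mu$ beyond those in $V[G_A]$. So the $U_m$ are ultrafilters in $W$ and in $W^*$, and they define the same forcing $\P$ there.

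\subsection{Branches in the product model}

\begin{theorem}\label{th:product}
Over $W^*$, the forcing $\P$ forces $\ITP(\mu)$.
\end{theorem}

\begin{proof}
We work in $W^*$. By Fact \ref{f:laver}, $\kappa$ is supercompact in $W^*$, and every $\kappa_m$ is supercompact in $V[G_R]$.

Let $p_0$ force that $\dot d$ is a thin $P_\mu(\theta)$-list. We consider only conditions below $p_0$, and only the stems of such conditions. Fix a club $I\sub P_\mu(\theta)$ such that $|\Lev_z|\le\kappa$ is forced for all $z\in I$. For $z\in I$, choose names $\dot\sigma_z(\xi)$, $\xi<\kappa$, which enumerate $\Lev_z$, with $\dot\sigma_z(0)=\dot d_z$.

Write $t\Vdash^*\psi$ if some condition with stem $t$ forces $\psi$. This relation is closed under conjunctions of fewer than $\kappa$ statements. If $t\Vdash^*\psi$, then $t\conc x\Vdash^*\psi$ for $U_{|t|}$-almost all $x$. If $t\Vdash^*\psi$ for every $t\in p$ which extends the stem of $p$, then $p\Vdash\psi$.

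A \emph{node} is a pair $(z,\xi)\in I\x\kappa$, and $z$ is its \emph{level}. A node is \emph{above} $z'$ if its level includes $z'$. Put
\[(z,\xi)\sim_t(z',\xi')\quad\text{iff}\quad t\Vdash^*\dot\sigma_z(\xi)\cap z'=\dot\sigma_{z'}(\xi')\cap z.\]
We will use the following form of transitivity: if $u\sim_t w$, $v\sim_t w$, and $w$ is above the level of $u$, then $u\sim_t v$.

A \emph{$t$-branch} is a set $J$ of pairwise $\sim_t$-related nodes such that $J$ has a node above each $z\in I$, and such that $u\in J$ whenever $u\sim_t w$ for some $w\in J$ above the level of $u$. If $J,J'$ are $t$-branches and $u\in J\setminus J'$, then $J$ and $J'$ have no common node above the level of $u$.

For $m\ge1$, take in $V[G_R]$ a $|P_\mu(\theta)|$-supercompactness embedding with critical point $\kappa_m$. After adding more Cohen subsets of $\kappa$ to $W^*$, it lifts to
\[i:W^*\to N.\]
The square of this additional forcing is $\kappa^+$-cc. Every $z\in I$ is covered by a member of $P_\mu(\theta)\cap V[G_R]$, so some $z^\dagger\in i(I)$ includes $i(z)$ for all $z\in I$. The embedding fixes all stems of length at most $m$, and all sets of such stems. For such a stem $t$ and a node $w$ of $N$ above $z^\dagger$, put
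\[J(t,w)=\{u\in I\x\kappa\mid N\models i(u)\sim_t w\}.\]

\begin{Claim}\label{cl:few}
Let $X\in W^*$ have size $<\mu$. Let $e\mapsto t_e$ be a function in $W^*$ which assigns stems of length at most $m$ to the elements of $X$, and let $w_e$, $e\in X$, be nodes of $N$ above $z^\dagger$. Then there are $z_0\in I$ and a sequence $\langle\B_t\rangle_t\in W^*$, where $\B_t$ is a set of fewer than $\mu$ many $t$-branches, such that:
\begin{enumerate}
\item[(i)] each $J(t_e,w_e)$ either belongs to $\B_{t_e}$ or has no node above $z_0$;
\item[(ii)] distinct members of $\B_t$ have no common node above $z_0$.
\end{enumerate}
\end{Claim}

\begin{proof}
Suppose $J=J(t,w)$ has a node above each $z\in I$. By transitivity in $N$ and elementarity, $J$ satisfies the definition of a $t$-branch. Given a set $Y\in W^*$ of at most $\kappa$ nodes, pick $v\in J$ above all their levels. Then $J\cap Y=\{u\in Y\mid u\sim_t v\}\in W^*$. So $J\in W^*$ by Fact \ref{f:basic}(ii).

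Thus each $J(t_e,w_e)$ is either a branch from $W^*$ or has no node above some $z\in I$. By the $\kappa^+$-cc, for each $e$ we can list in $W^*$ at most $\kappa$ possibilities for this branch or this $z$. Collect the branches into the sets $\B_t$. Let $z_0$ include all the listed $z$ and all the levels needed to separate the listed branches.
\end{proof}

\begin{Claim}\label{cl:stat}
There are a stem $t_0$ and a $t_0$-branch $J_0$ such that $S_0=\{y\in I\mid(y,0)\in J_0\}$ is stationary.
\end{Claim}

\begin{proof}
Let $j:W^*\to M$ have critical point $\kappa$, with $j(\kappa)>|I|$ and $M$ closed under $|I|$-sequences. The set $y^*=\bigcup j''I$ belongs to $j(C)$ for every club $C\sub I$. For a stem $t$ of $j(\P)$, let
\[S(t)=\{z\in I\mid M\models\exists\xi\ (y^*,0)\sim_t(j(z),\xi)\}.\]
Let $\vec x$ be a generic sequence for $j(\P)$ below $j(p_0)$. Then $I=\bigcup_nS(\vec x\res n)$. Since $j(\P)$ adds no bounded subsets of $j(\kappa)$, every countable subset of $I$ in $M[\vec x]$ lies in $M$ and has an upper bound in $I$. Hence some $S(\vec x\res n)$ is cofinal in $I$. Fix such an $n$, and put $t^*=\vec x\res n$ and $S=S(t^*)$.

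Let $\U$ be the ultrafilter derived from $j$ and $(y^*,t^*)$. It measures sets of pairs $(y,t)$, where $y\in I$ and $t$ is a stem of length $n$. For each $z\in S$,
\[X_z=\{(y,t)\mid z\sub y\text{ and }\exists\xi\ (y,0)\sim_t(z,\xi)\}\in\U.\]
Take $i$ with critical point $\kappa_{n+1}$, and $z^*\in i(S)$ with $z^\dagger\sub z^*$. Apply Claim \ref{cl:few} to all pairs consisting of a stem $t$ of length $n$ and a node $(z^*,\zeta)$, $\zeta<\kappa$. We obtain $z_0$ and the sets $\B_t$.

Let $z\in S$ include $z_0$. We check that
\[Y_z=\{(y,t)\in X_z\mid\exists J\in\B_t\ \exists\xi\ [(z,\xi)\in J\text{ and }(y,0)\sim_t(z,\xi)]\}\in\U.\]
The set $i(X_z)\cap i(X)_{z^*}$ is in $i(\U)$. For $(y,t)$ in this set there are $\xi,\zeta<\kappa$ such that $(y,0)$ is $\sim_t$-related to both $(i(z),\xi)$ and $(z^*,\zeta)$. Then $(z,\xi)\in J(t,(z^*,\zeta))$. So this set is some $J\in\B_t$, and $i(J)$ witnesses $(y,t)\in i(Y_z)$. Hence $i(Y_z)\in i(\U)$, and $Y_z\in\U$.

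Now work in $M$. For each $z\in S$ which includes $z_0$, there are $J_z\in j(\B)_{t^*}$ and a node $v_z\in J_z$ of level $j(z)$ with $v_z\sim_{t^*}(y^*,0)$. If $z\sub z'$, then $v_z\sim_{t^*}v_{z'}$, so $v_z\in J_{z'}$. By Claim \ref{cl:few}(ii), $J_z=J_{z'}$. Thus all $J_z$ are equal to one branch $J^*$.

Pick $w\in J^*$ above $y^*$. Each $v_z$ is related to both $w$ and $(y^*,0)$. There are fewer than $j(\kappa)$ many $v_z$, so one condition with stem $t^*$ witnesses all these relations. The levels of the $v_z$ have union $y^*$. Therefore $(y^*,0)\sim_{t^*}w$, and $(y^*,0)\in J^*$.

It follows that the set of $y$ such that $(y,0)$ lies in a member of some $\B_t$ meets every club. There are fewer than $\mu$ such branches, so one of them is as required.
\end{proof}

\begin{Claim}\label{cl:step}
Let $J$ be a $t$-branch. There are $z\in I$ and a partial function $x\mapsto J_x$, where $J_x$ is a $t\conc x$-branch, such that $\{x\mid u\in J_x\}\in U_{|t|}$ for every $u\in J$ above $z$.
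\end{Claim}

\begin{proof}
Let $n=|t|$. Take $i$ with critical point $\kappa_{n+1}$, and $w\in i(J)$ above $z^\dagger$. Apply Claim \ref{cl:few} to the pairs $(t\conc x,w)$, and let $z=z_0$. For $u\in J$ above $z$, let $f_u(x)$ be the unique member of $\B_{t\conc x}$ which contains $u$, if there is one. The partial function $f_u$ is in $W^*$.

Since $i(u)\sim_t w$, the set $X^u=\{x\mid i(u)\sim_{t\conc x}w\}$ belongs to $i(U_n)$. For $x\in X^u$ we have $f_u(x)=J(t\conc x,w)$. So for $u,v\in J$ above $z$, the set on which $f_u$ and $f_v$ are defined and equal includes $X^u\cap X^v$. This set is in $W^*$ and is fixed by $i$, so it belongs to $U_n$. Fix one $v$ and put $J_x=f_v(x)$.
\end{proof}

Start with $J_{t_0}=J_0$ and apply Claim \ref{cl:step} recursively. This defines $t$-branches $J_t$ for certain stems $t\supseteq t_0$. There are only $\nu$ stems, so one $z\in I$ works for all the applications. For $y\in S_0$ with $z\sub y$, let $p_y$ consist of the initial segments of $t_0$ and of those $t\supseteq t_0$ such that
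\[(y,0)\in J_s\quad\text{whenever }t_0\sub s\sub t.\]
Then $p_y$ is a condition with stem $t_0$. If $t\in p_y\cap p_{y'}$ extends $t_0$, then $(y,0)\sim_t(y',0)$. Hence $p_y\cap p_{y'}$ forces that $\dot d_y$ and $\dot d_{y'}$ agree on $y\cap y'$.

Some condition below $p_0$ forces that $\{y\mid p_y\in\dot g\}$ is stationary. Otherwise, by the $\mu$-cc, $p_0$ would force this set to avoid a fixed club of $W^*$, which is impossible because that club contains a set $y\in S_0$ with $z\sub y$. Such a condition forces that $\bigcup\{\dot d_y\mid p_y\in\dot g\}$ is an ineffable branch.
\end{proof}

\subsection{Removing the term forcing}

Lemma \ref{lm:closed} does not apply to $\P$ and $D$, since we only have closure below $\kappa$ for $D$, and $\kappa$ is inaccessible in $W$. We use instead a tree of height $\omega$ with very wide splitting. The splitting is produced in $V$, where $R$ is $\mu$-closed.

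\begin{theorem}\label{th:down}
Let $g\x H$ be $\P\x D$-generic over $W$. Every set in $W[g][H]$ which is thinly $\mu$-approximated over $W[g]$ belongs to $W[g]$.
\end{theorem}

\begin{proof}
Work in $W$. Suppose $(p_0,r_0)$ forces that $\dot b\sub\theta$ is a counterexample, with the approximation witnessed by a $\P$-name $\dot L$. For a stem $t$, say that $r\in D$ \emph{$t$-splits} if there are $r^0,r^1\le_R r$ in $D$, a condition $p\le p_0$ with stem $t$, and $\eta<\theta$ such that
\begin{equation}\label{eq:split}
(p,r^0)\Vdash\eta\in\dot b\quad\text{and}\quad(p,r^1)\Vdash\eta\notin\dot b.
\end{equation}

\begin{Claim}\label{cl:stem}
There are a stem $t$ and $r_1\le_R r_0$ in $D$ such that every $r\le_R r_1$ in $D$ $t$-splits.
\end{Claim}

\begin{proof}
Otherwise, for each $t$ the conditions which do not $t$-split are dense below $r_0$. There are $\nu$ stems and $D$ adds no $\nu$-sequences. So some $r\le_R r_0$ forces, for every $t$, a particular condition which does not $t$-split into the generic filter. Then $r$ itself does not $t$-split for any $t$, since witnesses below $r$ could be extended below that condition. But now $(p_0,r)$ forces that $\dot b$ is the set of all $\eta$ such that $(p,r')\Vdash\eta\in\dot b$ for some $p\in g$ and $r'\le_R r$. This set is in $W[g]$, a contradiction.
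\end{proof}

Fix such $t$ and $r_1$.

\begin{Claim}\label{cl:wide}
Let $r\le_R r_1$ be in $D$, and let $\rho$ be regular with $\kappa<\rho<\mu$. For $\xi<\rho$ there are $s_\xi\le_R r$ in $D$, conditions $q_\xi\le p_0$ with stem $t$, and $\eta_\xi<\theta$ such that for all $\xi<\xi'<\rho$,
\[(q_\xi,s_\xi)\Vdash\eta_\xi\notin\dot b\quad\text{and}\quad(q_\xi,s_{\xi'})\Vdash\eta_\xi\in\dot b.\]
\end{Claim}

\begin{proof}
We give a density argument in $V$. Let $(a,c_0)\in\M^+$ force that $r\in D$ and that all its extensions in $D$ $t$-split. By (\ref{eq:mix}), we may assume $c_0\le_R r$. We build a $\le_R$-decreasing sequence $\langle c_\xi\mid\xi\le\rho\rangle$, taking lower bounds at limits.

The condition $(a,c_\xi)$ forces that $c_\xi$ is in $D$ and $t$-splits. So there are $r^0_\xi,s_\xi\le_R c_\xi$, an ordinal $\eta_\xi$, a name $\dot q_\xi$, and an extension of $(a,c_\xi)$ which forces that $r^0_\xi$, $s_\xi$, $\dot q_\xi$, $\eta_\xi$ are witnesses as in (\ref{eq:split}), in this order. We can take this extension below $(\emptyset,r^0_\xi)$. By (\ref{eq:mix}), we can then write it as $(a_\xi,c_{\xi+1})$ with $c_{\xi+1}\le_R r^0_\xi$.

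Since $A^+$ is $\rho$-cc, some $a'\le a$ forces that $a_\xi\in G_A$ for unboundedly many $\xi<\rho$. Suppose $(a',c_\rho)\in G^+$. For each of these $\xi$ we have $(a_\xi,c_{\xi+1})\in G^+$. Thus $r^0_\xi,s_\xi\in D$, and they satisfy (\ref{eq:split}) with $q_\xi$ and $\eta_\xi$. If $\xi<\xi'$, then $s_{\xi'}\le_R c_{\xi+1}\le_R r^0_\xi$. So these indices give the required sequence.
\end{proof}

Apply Claim \ref{cl:wide} repeatedly in $W$, starting with $r_\emptyset=r_1$. For each $e\in\prod_{m<n}\kappa_{m+1}$, use it below $r_e$ with $\rho=\kappa_{n+1}$, and call the resulting objects $r_{e\conc\xi}$, $q_{e\conc\xi}$ and $\eta_{e\conc\xi}$. The set $z$ of all the ordinals $\eta_e$ has size at most $\nu$. Let $\dot\tau$ be a $\P$-name for an enumeration of $\dot L_z$ by $\kappa$.

For $f\in\prod_m\kappa_{m+1}$, the conditions $r_{f\res n}$ have a lower bound in $D$. The conditions $q_{f\res n}$, $n\ge1$, have the same stem, so they have a lower bound in $\P$. Extend the pair of these bounds to some $(p_f,r_f)$ which forces $\dot b\cap z=\dot\tau(\zeta_f)$ for a particular $\zeta_f<\kappa$.

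By K\"onig's theorem there are more than $\nu$ functions $f$. So there are $f\ne f'$ such that $\zeta_f=\zeta_{f'}=\zeta$ and the conditions $p_f,p_{f'}$ have the same stem. Let $p=p_f\cap p_{f'}$. Say $f$ and $f'$ first differ at $n$, with $f(n)<f'(n)$, and let $e=f\res(n+1)$. Since $p\le q_e$, we have
\[(p,r_f)\Vdash\eta_e\notin\dot b\quad\text{and}\quad(p,r_{f'})\Vdash\eta_e\in\dot b.\]
But $\dot\tau$ is a $\P$-name, so $p$ forces both $\eta_e\notin\dot\tau(\zeta)$ and $\eta_e\in\dot\tau(\zeta)$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $g$ be $\P$-generic over $W$. In $W[g]$, the cardinal $\kappa$ is a strong limit of cofinality $\omega$, $2^\kappa\ge\Lambda$, $\kappa^+=\mu$, and $\kappa^{+n+2}=\lambda_n$ for $n\ge0$.

The model $W[g]$ is an extension of $V[G]$ by $\Q=\Add(\kappa,\Lambda)*\dot\P$. This forcing belongs to $V[G^0]$ and is $\mu$-cc there. By Theorem \ref{th:ind}, $\ITP(\lambda_n)$ holds in $W[g]$ for all $n\ge0$.

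Finally, let $d$ be a thin $P_\mu(\theta)$-list in $W[g]$. Force with $D$ over $W[g]$ to obtain $W^*[g]$. By Easton's lemma for $A^+*\dot\P$ and $R$, the two models have the same $P_\mu(\theta)$. So $d$ is a thin list in $W^*[g]$, and by Theorem \ref{th:product} it has an ineffable branch $b$ there. We have $b\cap z\in\Lev_z$ for all $z$, so $b$ is thinly $\mu$-approximated over $W[g]$. By Theorem \ref{th:down}, $b\in W[g]$. Clubs of $W[g]$ remain clubs in $W^*[g]$, so $b$ is ineffable in $W[g]$. Thus $\ITP(\kappa^+)$ holds as well.\qed

\begin{remark}
We never describe the quotient of $j(A_0*\dot\Q)$ by the Prikry generic. As in \cite{HS}, its chain condition is enough, because it is used in step (3) of Theorem \ref{th:ind} while $\lambda_n$ is still a cardinal. It is also important that Theorem \ref{th:product} holds for arbitrary fine $\kappa$-complete ultrafilters. This is what allows $\P$ to be placed in the Cohen submodel.
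\end{remark}

\section{Open questions}

{\bf Q1.} Can $\kappa$ in Theorem \ref{th:main} be $\aleph_{\omega^2}$? Theorem \ref{th:ind} applies to any $\mu$-cc Prikry forcing with collapses which is defined in the Cohen submodel. The proof of Theorem \ref{th:product}, however, uses the $\kappa$-completeness of the direct extension ordering.

{\bf Q2.} Can $\kappa$ have uncountable cofinality? The tree of height $\omega$ in Theorem \ref{th:down} depends on $\nu^\omega>\nu$.

{\bf Q3.} Can $\ITP$ hold at all regular cardinals in an interval which contains two singular strong limit cardinals, together with the first two successors of each?

\end{document}
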